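\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\epsilon}
\newcommand{\calm}{\mathcal M}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Long time Anderson localization]
{Long time Anderson localization for the nonlinear random Schr\"odinger equation by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper is about the spreading of $\ell^2$ solutions of
\begin{equation}\label{nls}
i\dot q_j=v_jq_j+\eps_1(q_{j-1}+q_{j+1})+\eps_2|q_j|^2q_j,\qquad j\in\Z .
\end{equation}
The $v_j$ are independent and uniformly distributed on $[0,1]$, the couplings $\eps_1,\eps_2$ are positive, and $\eps=\eps_1+\eps_2$ is small. The right side is locally Lipschitz on $\ell^2$ and the flow conserves the $\ell^2$ norm $\|q\|$, so solutions exist for all time.

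Without the cubic term, \eqref{nls} is the Anderson model. Its spectrum is almost surely pure point (see \cite{GMP,KS}), and hence the mass that a solution carries outside a large interval is small uniformly in time. Wang and Zhang \cite{WZ} studied the same property for the nonlinear equation. Suppose that
\begin{equation}\label{tail}
\sum_{|j|>j_0}|q_j(0)|^2<\delta .
\end{equation}
Their theorem provides, for each $A>1$, constants $C$ and $N>A^2$ such that, when $\eps$ is small enough, the mass in $|j|>j_0+N$ stays below $2\delta$ up to time $(\delta/C)\eps^{-A}$, with probability at least
\begin{equation}\label{wz}
1-\exp\Bigl(-\frac{j_0}{N}\,e^{-2N\eps^{1/(CA)}}\Bigr).
\end{equation}
We give a short proof of this theorem, in the following explicit form.

\begin{theorem}\label{main}
Let $A>1$, $\delta>0$, $R\ge1$, and let $N\ge 2\lceil 2A\rceil$ be an integer. Let $\|q(0)\|\le R$, let $j_0\in\N$ satisfy \eqref{tail}, and assume
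\begin{equation}\label{small}
0<\eps\le 2^{-300A}R^{-24}.
\end{equation}

\textup{(i)} For every integer $m\ge1$, with probability at least $1-\eps^{m/4}$,
\begin{equation}\label{concl1}
\sup_{|t|\le\delta\eps^{-A}}\ \sum_{|j|>j_0+mN}|q_j(t)|^2<2\delta .
\end{equation}

\textup{(ii)} Let $j_*$ be the least value of $j_0$ for which \eqref{tail} holds. If $j_0\ge2j_*$, or if $\eps\le e^{-8j_*/N}$, then with probability at least $1-e^{-j_0/N}$,
\begin{equation}\label{concl2}
\sup_{|t|\le\delta\eps^{-A}}\ \sum_{|j|>j_0+N}|q_j(t)|^2<2\delta .
\end{equation}
\end{theorem}

The number $1-e^{-j_0/N}$ exceeds \eqref{wz}, and we are free to take $N>A^2$. So part (ii) gives the Wang--Zhang theorem with $C=1$, for every $\ell^2$ datum and every $j_0$ satisfying \eqref{tail}.

The smallness condition on $\eps$ needs a comment. In \cite{WZ} the threshold is fixed after the datum but is denoted by $\eps(A)$. Ours involves the norm of the datum and, when $j_0<2j_*$, also $j_*$. Neither dependence can be removed: Section~6 shows that the statement is false if the threshold is read as a function of $A$ alone. The argument of \cite[Sections 4--5]{WZ} selects a site in an interval $[\bar j_0,2\bar j_0]$, with $\bar j_0$ already in the tail of the datum, and renames it at the end. This corresponds to the case $j_0\ge 2j_*$, in which our threshold depends only on $A$ and $R$.

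The proof in \cite{WZ}, which builds on Bourgain and Wang \cite{BW}, brings the Hamiltonian to a Birkhoff normal form in a finite block of sites. That block then acts as a barrier. Cong, Shi and Zhang \cite{CSZ} streamlined the construction and reached the time $\delta\exp\bigl(|\ln\eps|^2/(200\ln|\ln\eps|)\bigr)$; see \cite{CSW} for quasi-periodic potentials on $\Z^d$. Theorem~\ref{main} improves this time as well. For $\eps<2^{-600}R^{-48}$ we may take $A=\frac1{600}\log_2(1/\eps)$, and part (i) with $m=1$ gives
\begin{equation}\label{logsq}
\sum_{|j|>j_0+|\ln\eps|}|q_j(t)|^2<2\delta
\qquad\text{for } |t|\le\delta\exp\bigl(|\ln\eps|^2/500\bigr),
\end{equation}
with probability at least $1-\eps^{1/4}$.

We keep the idea of a barrier from \cite{BW,WZ}, but we make no change of variables. The current through a bond is the imaginary part of a monomial in $q,\bar q$. Integrating it by parts in time produces imaginary parts of further monomials, each with a factor $\eps$. The only monomials whose frequency vanishes identically are real, so they drop out and the step can be repeated. The divisors are integer combinations of the original $v_j$. Thus there are no modulated frequencies, no derivatives with respect to the potential, and no Lie series to estimate.

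The disappearance of the resonant terms is an expression of time reversal symmetry, and it is not new. Huveneers \cite{H} used it to write the energy current of a disordered oscillator chain at positive temperature as a time derivative plus a remainder of high order. His method was developed in \cite{DHP}, and in \cite{DGHH}, which bounds from below the maximum of a wave packet in chains without linear hopping. These are the works closest to our argument. Behind them lies the classical direct construction of formal integrals, cf.\ \cite{G}. Integration by parts in time is also a familiar substitute for normal forms in dispersive equations, cf.\ \cite{BIT}.

What we add is a single recursive inequality, \eqref{rec}, for the largest time integral in a finite family of monomials. It makes the construction of an approximate integral unnecessary. It also controls its own boundary terms, through the continuity equation, so that the error is proportional to $\delta$ and not to the total mass. This is why \eqref{small} does not involve $\delta$. The proof occupies Sections 2--5 and uses no outside result.

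\section{Structure of the equations for monomials}

Define the current through the bond $(j,j+1)$, and the mass that has crossed this bond by time $t$, by
\[
J_j=\Im(q_j\bar q_{j+1}),\qquad \Phi_j(t)=2\eps_1\int_0^tJ_j\,dt' .
\]
By \eqref{nls}, $\frac d{dt}|q_j|^2=2\eps_1(J_{j-1}-J_j)$, that is,
\begin{equation}\label{cont}
|q_j(t)|^2=|q_j(0)|^2+\Phi_{j-1}(t)-\Phi_j(t).
\end{equation}
Summing over $|j|\le k$ and using the conservation of $\|q\|$, we find
\begin{equation}\label{balance}
\sum_{|j|>k}|q_j(t)|^2=\sum_{|j|>k}|q_j(0)|^2+\Phi_k(t)-\Phi_{-k-1}(t).
\end{equation}
It therefore suffices to bound the flux $\Phi$ through two well chosen bonds.

A \emph{monomial of order} $p\ge1$ is a product
\[
X=q_{a_1}\cdots q_{a_p}\,\bar q_{b_1}\cdots\bar q_{b_p},
\]
where indices may repeat. Its frequency is
\[
\Omega(X)=\sum_{l=1}^p(v_{a_l}-v_{b_l})=\sum_j\nu_jv_j,
\qquad \nu_j=\#\{l:a_l=j\}-\#\{l:b_l=j\}.
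\]
Note that $\sum_j|\nu_j|\le2p$. If $\nu=0$, then $X=\prod_l|q_{a_l}|^2$, so
\begin{equation}\label{real}
\nu=0\quad\Longrightarrow\quad \Im X=0 .
\end{equation}

Differentiate $X$ by the product rule, using \eqref{nls} and its complex conjugate. This gives
\[
i\dot X=\Omega(X)X+\sum_Yc_YY .
\]
Each of the $2p$ factors of $X$ contributes three monomials $Y$. In two of them its index is shifted by $\pm1$, and the coefficient is $\pm\eps_1$. In the third it is multiplied by its squared modulus, and the coefficient is $\pm\eps_2$. Hence each $Y$ has order at most $p+1$, each index of $Y$ is within distance $1$ of an index of $X$, and
\begin{equation}\label{coef}
\sum_Y|c_Y|\le 2p(2\eps_1+\eps_2)\le4p\eps .
\end{equation}
The $c_Y$ are \emph{real}. Taking imaginary parts and integrating, we obtain
\begin{equation}\label{parts}
\Omega(X)\int_0^t\Im X\,dt'=\Re X(t)-\Re X(0)-\sum_Yc_Y\int_0^t\Im Y\,dt' .
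\end{equation}

\section{Analysis and estimates of the flux}

Fix an integer $r\ge1$ and $0<\gamma\le1$. The block of $2r$ sites
\[
B_k=\{k-r+1,\dots,k+r\}
\]
is centered at the bond $(k,k+1)$. We call it \emph{non-resonant} if
\begin{equation}\label{nonres}
\Bigl|\sum_{j\in B_k}\nu_jv_j\Bigr|\ge\gamma
\quad\text{for all }\nu\in\Z^{B_k}\text{ with }0<\sum_j|\nu_j|\le2r .
\end{equation}

\begin{lemma}\label{flux}
Let $B_k$ be non-resonant, $\|q(0)\|\le R$, and $\mu=\max_{j\in B_k}|q_j(0)|^2$. If $\theta$ satisfies
\[
\frac{8r(\eps_1+R^2\eps_2)}{\gamma}\le\theta\le\frac12,
\]
then for every $T>0$,
\begin{equation}\label{fluxbound}
\sup_{|t|\le T}|\Phi_k(t)|\le\theta\,\bigl(\mu+R^2\theta^{r}T\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Replacing $q$ by $q/R$ multiplies $\eps_2$ by $R^2$ and divides $\Phi_k$ and $\mu$ by $R^2$. So we may assume $R=1$. Then $|q_j(t)|\le1$ for all $j$ and $t$, and $8r\eps/\gamma\le\theta$.

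For $0\le s\le r$, let $\calm_s$ be the finite set of monomials of order at most $s+1$ whose indices lie in $I_s=\{k-s,\dots,k+1+s\}$. Put
\[
F_s=\max_{X\in\calm_s}\ \sup_{|t|\le T}\Bigl|\int_0^t\Im X\,dt'\Bigr| .
\]
Clearly $F_r\le T$. We claim that
\begin{equation}\label{rec}
F_s\le\frac{2\mu}{\gamma}+\theta F_{s+1},\qquad 0\le s<r .
\end{equation}

Let $s<r$, $X\in\calm_s$ and $|t|\le T$. By \eqref{real} we may assume $\nu\ne0$. Since $I_s\subset B_k$ and $X$ has order at most $r$, \eqref{nonres} gives $|\Omega(X)|\ge\gamma$. We now bound the right side of \eqref{parts}.

Every $Y$ belongs to $\calm_{s+1}$. By \eqref{coef}, the sum over $Y$ is at most $4(s+1)\eps F_{s+1}$ in modulus.

For $j\in I_s$, the monomials $q_{j-1}\bar q_j$ and $q_j\bar q_{j+1}$ also belong to $\calm_{s+1}$. So \eqref{cont} gives $|q_j(t)|^2\le\mu+4\eps F_{s+1}$. As $X$ has at least two factors, and all its factors have modulus at most $1$,
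\[
|X(0)|\le\mu,\qquad |X(t)|\le\mu+4\eps F_{s+1}.
\]
Altogether,
\[
\gamma\Bigl|\int_0^t\Im X\,dt'\Bigr|\le2\mu+4(s+2)\eps F_{s+1}\le 2\mu+8r\eps F_{s+1},
\]
which proves \eqref{rec}.

Iterating \eqref{rec} with $\theta\le\frac12$ yields $F_0\le4\mu/\gamma+\theta^rT$. Finally $q_k\bar q_{k+1}\in\calm_0$, so
\[
|\Phi_k(t)|\le2\eps F_0\le\frac{8\eps}{\gamma}\,\mu+2\eps\,\theta^rT\le\theta(\mu+\theta^rT).\qedhere
\]
\end{proof}

\section{Estimates on the measure of resonant blocks}

Fix a nonzero $\nu\in\Z^{B_k}$ and a site $j$ with $\nu_j\ne0$. Once the other values of the potential are given, the inequality $|\sum_l\nu_lv_l|<\gamma$ confines $v_j$ to an interval of length at most $2\gamma$. Its probability is therefore at most $2\gamma$.

Choosing first the signs and then the absolute values of the $\nu_j$, we see that \eqref{nonres} involves at most $2^{2r}\binom{4r}{2r}\le2^{6r}$ vectors. Hence
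\begin{equation}\label{prob}
\mathbb P\,(B_k\text{ is resonant})\le2^{6r+1}\gamma .
\end{equation}
This event depends only on the $v_j$ with $j\in B_k$.

\section{Proof of Theorem \ref{main}}

Choose
\[
r=\lceil2A\rceil,\qquad \gamma=\eps^{1/3},\qquad \theta=\frac{\eps^{1/2}}{4R^2},\qquad T=\delta\eps^{-A}.
\]
Since $r\le3A$, \eqref{small} gives $\eps^{-1/12}\ge2^{8r}R^2$. It follows that
\[
2^{6r+2}\le\eps^{-1/12},\qquad 32rR^4\le\eps^{-1/6}.
\]
The first inequality says that $2^{6r+2}\gamma\le\eps^{1/4}$. The second says that $8rR^2\eps/\gamma\le\theta$, so $\theta$ is admissible in Lemma~\ref{flux}. Moreover $\theta^rT\le\eps^{r/2}T\le\delta$.

\medskip\noindent\textbf{Part (i).}
Consider the $m$ sites
\[
k=j_0+(2l-1)r,\qquad l=1,\dots,m,
\]
and for each of them the pair of blocks $B_k$ and $B_{-k-1}=-B_k$. These $2m$ blocks are disjoint and lie in $j_0<|j|\le j_0+2mr$. By \eqref{prob}, a given pair contains a resonant block with probability at most $2^{6r+2}\gamma\le\eps^{1/4}$. By independence, outside an event of probability at most $\eps^{m/4}$ there is a $k$ for which both blocks are non-resonant.

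Fix such a $k$. On both blocks $\mu<\delta$, by \eqref{tail}. For $|t|\le T$, Lemma~\ref{flux} gives
\[
|\Phi_k(t)|+|\Phi_{-k-1}(t)|\le2\theta(\delta+R^2\delta)\le\eps^{1/2}\delta .
\]
Since $j_0\le k\le j_0+mN$, we conclude from \eqref{balance} and \eqref{tail} that
\[
\sum_{|j|>j_0+mN}|q_j(t)|^2\le\sum_{|j|>k}|q_j(t)|^2<(1+\eps^{1/2})\,\delta .
\]
This proves \eqref{concl1}.

\medskip\noindent\textbf{Part (ii).}
Apply part (i) with $j_*$ in place of $j_0$ and with $m=1+\lfloor(j_0-j_*)/N\rfloor$. Then $j_*+mN\le j_0+N$, so \eqref{concl2} fails with probability at most $\eps^{m/4}$.

If $j_0\ge2j_*$, then $m\ge j_0/(2N)$. As $\eps\le e^{-8}$ by \eqref{small}, we get $\eps^{m/4}\le e^{-2m}\le e^{-j_0/N}$.

If $j_0<2j_*$, then $\eps\le e^{-8j_*/N}$ by hypothesis, and $\eps^{m/4}\le\eps^{1/4}\le e^{-j_0/N}$. \qed

\section{Dependence of the threshold on the datum}

This section is not needed for Theorem~\ref{main}. It justifies the comment on the smallness condition made in the introduction. Let $e_j$ be the unit vector at the site $j$.

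\begin{proposition}\label{sharp}
Fix any $A>1$, $C>0$ and $N\in\N$.

\textup{(a)} There is $\delta>0$ with the following property. For all small $\eps_1>0$ and $\eps_2=\eps_1^2$, there are $0<t\le(\delta/C)\eps^{-A}$ and $p>0$ such that, for every $j_0$, the solution with $q(0)=e_{j_0}$ satisfies $|q_{j_0+N+1}(t)|^2>2\delta$ with probability at least $p$.

\textup{(b)} For every $0<\eps_1<\frac12$ there are $R\ge1$, $0<\eps_2\le\eps_1$ and $0<t\le1/C$ such that the solution with $q(0)=Re_0$ satisfies $|q_{N+2}(t)|^2>2$ for every potential.
\end{proposition}

For fixed $\eps$, the probability \eqref{wz} tends to $1$ as $j_0\to\infty$. So (a) shows that the threshold must depend on $j_*$, even for data of norm one. Part (b), read with $\delta=1$ and $j_0=1$, shows that it must depend on the norm.

\begin{proof}
Write $H=\eps_1\Delta+V$, where $(\Delta q)_j=q_{j-1}+q_{j+1}$ and $(Vq)_j=v_jq_j$. If $w$ is a $C^1$ curve in $\ell^2$ with $w(0)=q(0)$, Duhamel's formula gives
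\begin{equation}\label{duh}
\|q(t)-w(t)\|\le\int_0^t\|i\dot w-Hw\|\,dt'+\eps_2\|q(0)\|^3t .
\end{equation}
Also, for $n\ge1$, expanding the exponential gives
\begin{equation}\label{taylor}
(e^{-itH}e_0)_n=\frac{(-i\eps_1t)^n}{n!}+O(t^{n+1}),\qquad t\to0,
\end{equation}
uniformly in the potential.

(a) Let $u(\tau)=e^{-i\tau\Delta}e_0$. By \eqref{taylor} with $\Delta$ in place of $H$, we can fix $\tau>0$ such that $a=|u_{N+1}(\tau)|>0$. Put $\delta=a^2/16$ and $t=\tau/\eps_1$. For small $\eps_1$ we have $\eps_2t\le a/4$ and, because $A>1$, also $t\le(\delta/C)\eps^{-A}$. By dominated convergence, there is an integer $L$ with
\[
\int_0^t\Bigl(\sum_{|j|>L}|u_j(\eps_1t')|^2\Bigr)^{1/2}dt'\le\frac a8 .
\]
Let $\sigma=\min\{1,a/(8t)\}$. The event that $v_j\le\sigma$ for all $|j-j_0|\le L$ has probability $p=\sigma^{2L+1}$, whatever $j_0$ is. Take $w_j(t')=u_{j-j_0}(\eps_1t')$, so that $i\dot w-Hw=-Vw$. On this event the integral in \eqref{duh} is at most $\sigma t+a/8\le a/4$. Hence $|q_{j_0+N+1}(t)|^2\ge a^2/4=4\delta$.

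(b) By \eqref{taylor}, there are $0<t\le1/C$ and $0<a\le1$ such that $|(e^{-itH}e_0)_{N+2}|\ge a$ for every potential. Take $R=3/a$, $\eps_2=\min\{\eps_1,1/(R^3t)\}$ and $w(t')=Re^{-it'H}e_0$. Then \eqref{duh} gives $|q_{N+2}(t)|\ge3-1=2$.
\end{proof}

\end{document}
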